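\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\bm{p}}
\newcommand{\ba}{\bm{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Counting Euler eigenvalues]{An eigenvalue count for the linearised 2D Euler equations using a monotone sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Euler's equation on the torus, linearised about the shear flow with stream function $\cos(p_1x+p_2y)$. For co-prime $p_1,p_2$, Dullin and Marangell showed that there are two eigenvalues off the imaginary axis for each non-zero lattice point in the open disk of radius $\sqrt{p_1^2+p_2^2}$. We give a short, self-contained proof. An explicit monotone sequence rules out neutral modes. Each Fourier block can then be deformed along a straight line into a diagonal matrix, from which the count is read off. No determinant, singular differential equation or index theorem is needed, and the argument applies to every wave vector on every flat torus.
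\end{abstract}

\maketitle

\section{Introduction}

The motion of an ideal incompressible fluid in two dimensions is described by a stream function $\Psi(x,y,t)$ that satisfies Euler's equation
\begin{equation}\label{eq:euler}
\nabla^2 \Psi_t = \Psi_x(\nabla^2 \Psi)_y - \Psi_y(\nabla^2 \Psi)_x\,.
\end{equation}
On the torus $\T^2=(\R/2\pi\Z)^2$ every non-zero $\bp=(p_1,p_2)\in\Z^2$ gives a steady shear flow $\psi=\cos(p_1x+p_2y)$. The linearisation about $\psi$ couples the Fourier mode $\ba\in\Z^2$ only to $\ba\pm\bp$, so it splits into blocks, one for each \emph{class} $\ba+\Z\bp$. Its spectrum is governed by the \emph{unstable disk}, the open disk of radius $p=|\bp|$ about the origin.

Li \cite{Li00} showed that classes lying outside this disk are spectrally stable. Latushkin, Li and Stanislavova \cite{LLS04} proved that the number of non-imaginary eigenvalues, with multiplicity, is at most twice the number of lattice points in the disk that are off the line $\R\bp$. Real eigenvalues for classes with one point in the disk were found in \cite{DMW16,DLMVW20}, see also \cite{LV24}. Classes with two points are harder, since their eigenvalues need not be real. Dullin and Marangell \cite[Theorem~6.2]{DM24} proved that the bound of \cite{LLS04} is attained for all co-prime $p_1,p_2$. They build an Evans function from Hill's determinant, differentiate it at a point of its branch cut, and follow the roots that emerge there. Our purpose is to give a simpler proof of their theorem.

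A second known route, and the closest to ours, is Hamiltonian index theory. The index formula of Lin and Zeng \cite{LZ22} expresses the number of negative directions of the energy--Casimir form as the number of unstable eigenvalues plus contributions from the imaginary axis. Lin and Xu \cite[Section~4.2]{LX19} used it to count the unstable modes of a family of parallel flows that includes the sinusoidal ones. They exclude non-zero imaginary eigenvalues by an analysis of Rayleigh's equation. Recently Liu, Liu and Shi \cite[Theorem~3.1]{LLS26} obtained the count without assuming co-primality. They project out the modes on the boundary of the disk and identify the unstable dimension of each class with the negative index of the same form.

We keep the outline of Lin and Xu: first exclude neutral modes, then obtain the count from the signs in the energy--Casimir form. Both steps are replaced by elementary arguments. The first becomes a single identity for a three-term recurrence, which is a termwise Fourier version of Howard's integral identity \cite{Howard61}. It treats all real wave speeds at once, including zero and the ends of the continuous spectrum. The second becomes a linear homotopy to a diagonal matrix, controlled by one inequality. Lattice points on the boundary of the disk need no separate treatment, and neither do classes with two points inside it.

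The idea of counting eigenvalues after adding dissipation comes from the inertia theorems for matrices \cite{Taussky61,OS62}; see \cite{CLW26} for a recent homotopy count in a damped fluid problem. That vectors of non-positive energy are controlled by finitely many modes is a basic fact about indefinite inner products, and is also used in \cite{LLS26}. None of these works is needed in our proof, which relies only on two textbook facts of perturbation theory, stated in Section~\ref{sec:homotopy}.

The paper is organised as follows. In Section~\ref{sec:classes} we derive the operator of a class. In Section~\ref{sec:monotone} we exclude neutral modes, and in Section~\ref{sec:homotopy} we count the eigenvalues of a class. In Section~\ref{sec:euler} we add up the classes.

\section{Decomposition of the linearised Euler equations}\label{sec:classes}

Put $\eta=p_1x+p_2y$, and let $\omega=\nabla^2\phi$ for a perturbation $\phi$ of $\psi=\cos\eta$. Since $\nabla^2\psi=-p^2\psi$, the linearisation of \eqref{eq:euler} is $\omega_t=L\omega$, where
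\[
L\omega=(\psi_x\partial_y-\psi_y\partial_x)(\omega+p^2\phi)
=\sin\eta\,(p_2\partial_x-p_1\partial_y)(1+p^2\nabla^{-2})\,\omega\,.
\]
We consider $L$, with its maximal domain, on the complex functions of mean zero in $L^2(\T^2)$. Eigenvalues are always counted with algebraic multiplicity, that is, by the dimension of the generalised eigenspace.

Fix a representative $\ba=(a_1,a_2)$ of a class and define
\[
k=a_1p_2-a_2p_1,\qquad d=\frac{k}{p^2},\qquad \theta=\frac{\ba\cdot\bp}{p^2},\qquad \theta_n=\theta+n,
\]
so that $|\ba+n\bp|^2=p^2(\theta_n^2+d^2)$. On this class $p_2\partial_x-p_1\partial_y$ is multiplication by $ik$. For $k\ne0$ we use the basis $e_n=i^ne^{in\eta}e^{i(a_1x+a_2y)}$, $n\in\Z$, which satisfies
\[
-\sin\eta\; e_n=\tfrac12(e_{n+1}+e_{n-1}),\qquad
(1+p^2\nabla^{-2})\,e_n=\Bigl(1-\frac{1}{\theta_n^2+d^2}\Bigr)e_n\,.
\]
This gives the well-known decomposition of \cite{Li00,LLS04}.

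\begin{proposition}\label{prop:classes}
The operator $L$ is the orthogonal direct sum of its restrictions to the classes. It vanishes on classes with $k=0$. On a class with $k\neq0$ it is unitarily equivalent to $-ik\,CR$ on $\ell^2(\Z)$, where
\begin{equation}\label{eq:CR}
(Cw)_n=\frac{w_{n+1}+w_{n-1}}2,\qquad (Rw)_n=\rho_nw_n,\qquad \rho_n=1-\frac1{\theta_n^2+d^2}\,.
\end{equation}
\end{proposition}

An eigenvalue $c$ of $CR$ thus corresponds to the eigenvalue $\lambda=-ikc$ of $L$, and we have to count the non-real $c$.

In the next two sections $\theta$ and $d\ne0$ are arbitrary real numbers. The operators $C$ and $R$ are bounded and self-adjoint, $\|C\|\le1$, and $R-1$ is compact because $\rho_n\to1$ as $|n|\to\infty$. Moreover $\rho_n<1$ for all $n$. The set
\[
N=\{n\in\Z:\rho_n<0\}=\{n\in\Z:\theta_n^2+d^2<1\}
\]
has at most two elements, and it labels the points of the class in the unstable disk.

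\section{A monotone sequence}\label{sec:monotone}

If $CRw=cw$, then $u=Rw$ satisfies $RCu=cu$. It pays to work with $u$. The operator $CR$ has a kernel whenever some $\rho_n$ vanishes, whereas the following statement has no exceptions.

\begin{lemma}\label{lem:real}
The operator $RC$ on $\ell^2(\Z)$ has no real eigenvalue.
\end{lemma}

\begin{proof}
Let $RCu=cu$ with $c\in\R$ and $u\in\ell^2(\Z)$. Taking real and imaginary parts, we may assume that $u$ is real. Write
\[
s_n=\frac{u_{n+1}+u_{n-1}}2,\qquad \delta_n=\frac{u_{n+1}-u_{n-1}}2,\qquad f_n=s_n-cu_n\,.
\]
The equation $\rho_ns_n=cu_n$ then reads $s_n=(\theta_n^2+d^2)f_n$. Define
\[
T_n=\tfrac12\bigl(\theta_nu_n^2+\theta_{n+1}u_{n+1}^2-c\,(\theta_n+\theta_{n+1})\,u_nu_{n+1}\bigr).
\]
Substituting $\theta_{n\pm1}=\theta_n\pm1$ and $u_{n\pm1}=s_n\pm\delta_n$ gives
\begin{equation}\label{eq:squares}
\begin{split}
T_n-T_{n-1}&=(2\theta_ns_n\delta_n+s_n^2+\delta_n^2)-cu_n(2\theta_n\delta_n+s_n)\\
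&=\delta_n^2+2\theta_n\delta_nf_n+s_nf_n\\
&=(\delta_n+\theta_nf_n)^2+d^2f_n^2\,.
\end{split}
\end{equation}
Hence $T_n$ is non-decreasing. If one of its terms were non-zero, $|T_n|$ would therefore be bounded away from zero on a half-line. This is impossible, because $u\in\ell^2(\Z)$ implies $\sum_n|T_n|/(1+|n|)<\infty$. So $T_n=0$ for all $n$, and \eqref{eq:squares} gives $f_n=\delta_n=0$. Thus $u_{n+1}=u_{n-1}$ for all $n$, and a square-summable sequence with this property is zero.
\end{proof}

\begin{remark}
The origin of \eqref{eq:squares} is as follows. Put $U=-\sin\eta$ and $F=\sum_n i^nu_ne^{i\theta_n\eta}$. Up to phases, $f_n$ and $\delta_n+\theta_nf_n$ are the Fourier coefficients of $(U-c)F$ and $(U-c)F'$. Summing \eqref{eq:squares} thus corresponds to Howard's identity $\int(U-c)^2(|F'|^2+d^2|F|^2)\,d\eta=0$. Its usual derivation by partial integration needs justification at the critical layers, where $U=c$. In Fourier space the divergence of the harmonic series takes care of this.
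\end{remark}

\section{A homotopy to a diagonal matrix}\label{sec:homotopy}

We join $A_0=CR$ to the diagonal matrix $A_1=-iR$ by the segment
\[
A_\tau=B_\tau R,\qquad B_\tau=(1-\tau)C-i\tau,\qquad 0\le\tau\le1.
\]
Note that $\|A_\tau\|\le\|R\|$. We first show that eigenvalues in the upper half plane stay away from the real axis.

\begin{lemma}\label{lem:gap}
There is $\ve>0$ such that no $A_\tau$, $0\le\tau\le1$, has an eigenvalue $c$ with $0<\Im c\le\ve$.
\end{lemma}

\begin{proof}
Let $A_\tau w=cw$ with $w\ne0$ and $\Im c>0$, and put $u=Rw$. Then $B_\tau u=cw$, so $u\ne0$, and we normalise $\|u\|=1$. Both $\langle Cu,u\rangle$ and $\langle w,u\rangle=\langle w,Rw\rangle$ are real, so the imaginary part of $\langle B_\tau u,u\rangle=c\langle w,u\rangle$ gives
\[
-\frac{\tau}{\Im c}=\langle w,u\rangle=\sum_{\rho_n\ne0}\frac{|u_n|^2}{\rho_n}
=1+\sum_{\rho_n\neq0}\Bigl(\frac1{\rho_n}-1\Bigr)|u_n|^2\,.
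\]
Here we used that $u_n=0$ whenever $\rho_n=0$. In the last sum the terms with $0<\rho_n<1$ are non-negative. Dropping them leaves
\begin{equation}\label{eq:low}
1+\frac{\tau}{\Im c}\;\le\;\sum_{n\in N}\Bigl(1+\frac1{|\rho_n|}\Bigr)|u_n|^2\,.
\end{equation}

If the lemma fails, there is a sequence of such triples $(\tau_j,c_j,u^{(j)})$ with $\Im c_j\to0$. The right side of \eqref{eq:low} is bounded, so $\tau_j\to0$. Since $|c_j|\le\|R\|$ and $\|u^{(j)}\|=1$, along a subsequence $c_j\to c\in\R$ and $u^{(j)}\to u$ weakly in $\ell^2(\Z)$, hence in each coordinate. As $N$ is finite, \eqref{eq:low} shows that $u\ne0$. Passing to the limit in each coordinate of $RB_{\tau_j}u^{(j)}=c_ju^{(j)}$ gives $RCu=cu$, which contradicts Lemma~\ref{lem:real}.
\end{proof}

We now use two standard facts about bounded operators on a Hilbert space.
\begin{enumerate}
\item[(a)] If $B$ has no spectrum in the open upper half plane and $A-B$ is compact, then the spectrum of $A$ in that half plane consists of isolated eigenvalues of finite algebraic multiplicity. This is a consequence of the analytic Fredholm theorem \cite[Chapter~I, \S5]{GK69}.
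\item[(b)] Suppose that the boundary of a rectangle does not meet the spectrum of $A$, and that the spectrum inside consists of finitely many such eigenvalues. Then their total multiplicity, which is the rank of the Riesz projection, is unchanged by perturbations of $A$ of sufficiently small norm \cite[Chapter~IV, \S\S3.4--3.5]{Kato76}.
\end{enumerate}

\begin{theorem}\label{thm:class}
The operator $CR$ has exactly $|N|$ eigenvalues in the open upper half plane and exactly $|N|$ in the open lower half plane. It has no real eigenvalue other than possibly $0$.
\end{theorem}

\begin{proof}
The spectrum of $B_\tau$ lies on the line $\Im c=-\tau$, and $A_\tau-B_\tau=B_\tau(R-1)$ is compact, so (a) applies to each $A_\tau$. Take $\ve$ from Lemma~\ref{lem:gap} and $r>\|R\|+\ve$. For every $\tau$ the spectrum of $A_\tau$ in the open upper half plane lies in the interior of the fixed rectangle $[-r,r]+i[\ve,r]$, and hence is finite. By (b) its total multiplicity is locally constant in $\tau$, and so constant on $[0,1]$. For $A_1=\operatorname{diag}(-i\rho_n)$ it is the number of negative $\rho_n$, which is $|N|$. Therefore it is $|N|$ for $A_0=CR$.

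The matrix $CR$ is real, so complex conjugation gives the same count in the lower half plane. Finally, if $CRw=cw$ with $c$ real, then $Rw=0$ by Lemma~\ref{lem:real}, and hence $cw=0$.
\end{proof}

\begin{remark}
Conjugation by $\operatorname{diag}((-1)^n)$ changes the sign of $CR$, so its eigenvalues are symmetric about both axes. For $|N|=1$ the non-real eigenvalues are therefore a simple purely imaginary pair. For $|N|=2$ they are two purely imaginary pairs, one such pair of multiplicity two, or a complex quadruplet. This recovers the classification in \cite[Theorem~5.10]{DM24}. The case $N=\emptyset$ is Li's unstable disk theorem.
\end{remark}

\section{Return to the Euler equations}\label{sec:euler}

It remains to sum over the classes.

\begin{theorem}\label{thm:main}
Let $\bp\in\Z^2\setminus\{0\}$, and let $L$ be the linearisation of Euler's equation on $\T^2$ about the stream function $\cos(p_1x+p_2y)$. The number of eigenvalues of $L$ with non-zero real part, counted with algebraic multiplicity, is
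\[
2\,\#\{\ba\in\Z^2:\ |\ba|<|\bp|,\ \ba\notin\R\bp\}\,.
\]
Half of them have positive real part, and $L$ has no other non-zero eigenvalues. If $\gcd(p_1,p_2)=1$, this number is twice the number of non-zero lattice points in the unstable disk.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:classes}, the components of a vector in $\ker(L-\lambda)^m$ lie in the corresponding kernels for the individual classes. The classes with $k=0$ consist of the lattice points on $\R\bp$, and they have only the eigenvalue $0$. By Theorem~\ref{thm:class}, a class with $k\ne0$ has as many eigenvalues $\lambda=-ikc$ in the open right half plane as it has points in the unstable disk. It has the same number in the open left half plane, and no other non-zero eigenvalue.

Only finitely many classes meet the disk. So for $\lambda\neq0$ the generalised eigenspace of $L$ is a finite direct sum of those of the classes, and the multiplicities add up to the stated number. If $\gcd(p_1,p_2)=1$, the lattice points on $\R\bp$ are the integer multiples of $\bp$, and of these only the origin is in the disk.
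\end{proof}

\section{Summary and Discussion}

We have obtained the theorem of Dullin and Marangell from the identity \eqref{eq:squares}, the inequality \eqref{eq:low} and the continuity of isolated eigenvalues. The lattice points enter the count directly: at the end of the homotopy they label the diagonal entries in the upper half plane. The proof does not locate the eigenvalues, and for that purpose the Evans function of \cite{DM24} gives more information.

If $\nu$ is the number of all lattice points in the unstable disk and $g=\gcd(p_1,p_2)$, then $2g-1$ of these points lie on $\R\bp$. The count in Theorem~\ref{thm:main} is therefore
\[
2(\nu-2g+1),
\]
in agreement with \cite{LLS26}. Since Theorem~\ref{thm:class} holds for all real $\theta$ and $d\ne0$, the proof applies unchanged on any flat torus. One replaces $\Z^2$ by the lattice of wave vectors, and $g$ by the largest integer for which $\bp/g$ is in that lattice. For rectangular tori this is the formula conjectured by Dullin and Worthington \cite[Section~5]{DW18}.

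\end{document}
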